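# Shintani decompositions of higher weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the characters $\omega$ of $\mathbf C^*$ for which $\omega(\mathrm N(z))$ has a Shintani decomposition. This answers a question of Colmez. A real form of the construction removes the smoothness hypothesis from his integral formula for the $L$-functions of a totally real field of degree $n$, and extends its range from $0<\mathrm{Re}(s)<1/n$ to $\mathrm{Re}(s)>0$. We also write the critical $L$-values of extensions of an imaginary quadratic field in terms of Eisenstein–Kronecker series of a single type.

## Introduction

Let $F$ be a totally real field of degree $n\ge2$. Shintani [Sh] expressed the Hecke $L$-functions of $F$ as Mellin transforms of rational functions of exponentials. In Colmez's variant [C2, th. 0.5 and 0.7], the integral runs over all of $\mathbf R\otimes F$, so that the trivial zeros and the leading terms can be read off from it. However, the generating function must be assumed smooth, and the integral formula is obtained only for $0<\mathrm{Re}(s)<1/n$.

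We remove both restrictions. The tool is a decomposition in which each cone carries a prescribed polynomial weight. The existence of such decompositions, in the complex case, is left open in [C2].

### 0.1. Shintani decompositions

Let $\mathrm{Tr}$ and $\mathrm N$ be the sum and the product of the coordinates on the algebra $\mathbf C^n$. Put $\mathbb T=(\mathbf C^*)^n$ and $\ell_f(z)=\mathrm{Tr}(fz)$. A *lattice* is a subgroup $V$ of $\{\mathrm N=1\}$ which $\mathrm{Log}:z\mapsto(\log|z_i|)_i$ maps isomorphically onto a lattice of the trace zero hyperplane $H\subset\mathbf R^n$.

Let $\omega:\mathbf C^*\to\mathbf C^*$ be a continuous character. If $B=(f_1,\dots,f_n)\in\mathbb T^n$ is a basis of $\mathbf C^n$, put $\omega_B(z)=\prod_i\omega(\ell_{f_i}(z))$. A *Shintani decomposition of type $\omega$ modulo $V$* is a finite family of such bases and of constants $\alpha_B$ such that, for almost all $z$,
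$$\omega(\mathrm N(z))=\sum_{v\in V}\sum_B\alpha_B\,\omega_B(vz),\tag{0.1}$$
the double series converging absolutely.

**Theorem 0.1.** *Let $n\ge2$ and let $V$ be a lattice.*

(i) *A decomposition of type $\omega$ modulo $V$ exists if and only if $\omega(t)=\bar t^{\,j}/t^k$ or $\omega(t)=t^j/\bar t^{\,k}$, with integers $0\le j<k$.*

(ii) *In that case the bases can be chosen in $V^n$, and (0.1) then holds at every $z\in\mathbb T$ with $\inf_{v\in V}|\mathrm{Tr}(vz)|>0$.*

For instance, if $V$ is generated by $(\eta^{-1},\eta)$ with $\eta>1$, and $T_m=\eta^{-m}z_1+\eta^mz_2$, then
$$\frac1{(z_1z_2)^2}=(\eta^2-\eta^{-2})\sum_{m\in\mathbf Z}\Big(\frac{(\eta+\eta^{-1})^2}{T_m^2T_{m+2}^2}-\frac1{T_m^2T_{m+1}^2}\Big).$$

**Remark 0.2.** (i) The case $\omega(t)=1/t$ is due to Colmez [C1]. In [C2, rem. 1.18 (ii)] he asks for all $0\le j<k$, in order to lift restrictions in [C1] and [CS]. He translates the cancellation of singularities into a cycle condition, and a dimension count gives him (0.1) with an unknown constant on the left. The open problem was to make this constant non-zero.

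(ii) In [C2], lattices only satisfy $|\mathrm N(v)|=1$. Rescaling a basis of $V$ reduces this case to ours, and the terms of (0.1) acquire a factor $\omega(\mathrm N(v))^{-1}$.

### 0.2. Application to $L$-functions

Let $\mathcal S(F)$ be the space of functions $F\to\mathbf C$ which are supported on a fractional ideal and constant modulo another. Write $\int\phi$ for the integral of $\phi\in\mathcal S(F)$ over the finite adeles.

Embed the totally real field $F$ in $\mathbf R^n$, let $U_F$ be its unit group, and let $\epsilon$ be the sign character of $\mathbf R^*$. Let $\psi(y)=\prod_i\epsilon(y_i)^{a_i}$, and let $\phi\in\mathcal S(F)$ satisfy $\phi(v\alpha)=\psi(v)\phi(\alpha)$ for $v\in U_F$. With $q^\alpha=e^{-\mathrm{Tr}(\alpha y)}$, put
$$L(\phi,\psi,s)=\sum_{\alpha\in F^*/U_F}\frac{\phi(\alpha)\psi(\alpha)}{|\mathrm N(\alpha)|^s},\qquad \Theta(\phi,y)=\epsilon(\mathrm N(y))\sum_{\alpha\in F,\ \alpha y\in\mathbf R_{>0}^n}\phi(\alpha)q^\alpha .$$
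Let $\vartheta=(\vartheta_1,\dots,\vartheta_n)$, where $\vartheta_i=-y_i\,\partial/\partial y_i$. Finally, put
$$Q(s)=s^{\delta_0}(s-1)^{\delta_1},$$
where $\delta_0=1$ if $\phi(0)\ne0$, $\delta_1=1$ if $\int\phi\neq0$, and these exponents are $0$ otherwise.

**Theorem 0.3.** *For every such $\phi$, there are a polynomial $P$ with $P(s,\dots,s)=Q(s)$ and a function*
$$\Phi\in\mathbf C[y_1,\dots,y_n]\big[q^\alpha,\tfrac1{1-q^\alpha},\ \alpha\in F^*\big]$$
*with the following properties.*

(i) *$\Phi$ is analytic on $\mathbf R^n$, and decays exponentially together with all its derivatives.*

(ii) *For every $y\in(\mathbf R^*)^n$, one has $\sum_{v\in U_F}\psi(v)\mathrm N(v)\Phi(vy)=P(\vartheta)\Theta(\phi,y)$.*

*If $Q=1$, one can take $P=1$ and $\Phi\in\mathbf C[q^\alpha,\frac1{1-q^\alpha}]$.*

**Theorem 0.4.** *Let $\Phi$ be as in th. 0.3.*

(i) *On the whole half-plane $\mathrm{Re}(s)>0$, with an absolutely convergent integral,*
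$$Q(s)L(\phi,\psi,s)=\frac1{\Gamma(s)^n}\int_{\mathbf R^n}\Phi(y)\psi(y)\epsilon(\mathrm N(y))|\mathrm N(y)|^{s-1}dy .$$

(ii) *$Q(s)L(\phi,\psi,s)$ is entire.*

(iii) *For $k\in\mathbf N$, let $I_k=\{i:\ a_i\equiv k \bmod 2\}$, and let $\nabla=\prod_i(-\partial/\partial y_i)$. Then*
$$\lim_{s\to-k}\frac{Q(s)L(\phi,\psi,s)}{(s+k)^{|I_k|}}=2^{n-|I_k|}\int_{\mathbf R^{I_k}}\nabla^k\Phi(y)\prod_{i\in I_k}\frac{dy_i}{y_i},$$
*where $y_i=0$ for $i\notin I_k$, and the integral is a principal value in each variable.*

**Remark 0.5.** (i) The integral formula of [C2] is proved for $\phi(0)=0$, and its smoothness hypothesis forces $\int\phi=0$. So $Q=1$ in that case. It is also $1$ for the functions attached to a primitive character of conductor $\ne1$.

(ii) For $\psi=1$, the factor $Q$ is the smallest possible. Indeed, for any Schwartz function $\Phi$, the integral in (i) then continues holomorphically to $\mathrm{Re}(s)>-1$. But, classically, $\Gamma(s)^nL(\phi,1,s)$ has a pole at $0$ if $\phi(0)\ne0$ (see [C2, th. 3.13]), and a pole at $1$ if $\int\phi\ne0$.

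(iii) The closest earlier result is due to Hirose [H]. Extending the smoothing of Cassou-Noguès [CN], he obtains Schwartz generating functions for $L(\chi,s)$ multiplied by Euler factors at two auxiliary primes. No Euler factor is modified here. In exchange, we do not control the denominators of $\Phi$, and we do not improve the integrality statements of [C2].

The last result is the application that motivated Colmez's question. Let now $F$ be an extension of degree $n\ge2$ of an imaginary quadratic field $K\subset\mathbf C$, embedded in $\mathbf C^n$ by its $K$-embeddings. Let $V\subset U_F$ be a lattice, and let $\omega(t)=\bar t^{\,j}/t^k$. For a $V$-invariant $\phi\in\mathcal S(F)$, put
$$L_V(\phi,\omega,s)=\sum_{\alpha\in F^*/V}\phi(\alpha)\,\omega(\mathrm N(\alpha))\,|\mathrm N(\alpha)|^{-2s}.$$
For $\varphi\in\mathcal S(K)$, let $E(\varphi)$ be the value at $s=0$ of $\sum_{a\in K^*}\varphi(a)\omega(a)|a|^{-2s}$. It is a linear combination of Eisenstein–Kronecker series of type $(j,k)$ at torsion points. If $B=(f_i)$ is a basis of $F/K$, let $E_B$ be the linear form on $\mathcal S(F)$ sending $\prod_i\varphi_i\circ\ell_{f_i}$ to $\prod_iE(\varphi_i)$.

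**Theorem 0.6.** *Let $j\ge0$ and $k\ge1$.*

(i) *Suppose that $Y=Vw_1\times\dots\times Vw_n$ consists of bases of $F/K$. There is a finitely supported family $(\alpha_B)_{B\in Y}$, with $\alpha_B\in K\det B$, such that*
$$L_V(\phi,\omega,0)=\sum_B\alpha_BE_B(\phi)$$
*for every $V$-invariant $\phi$ which is $1$-adapted (§2.1) to the duals of the bases in $Y$. If $j<k$, this family satisfies (0.1).*

(ii) *For any $V$-invariant $\phi$, the function $L_V(\phi,\omega,s)$ is a finite sum of functions $L_{V'}(\phi_r,\omega,s)$ to which (i) applies.*

**Remark 0.7.** Bergeron, Charollois and García [BCG] proved the conjecture of Sczech and Colmez that these values are polynomials in Eisenstein–Kronecker series. Their formula uses two auxiliary primes, and mixes all types $(j_i,k_i)$ with $\sum j_i=nj$ and $\sum k_i=nk$. What is new here is that the type $(j,k)$ suffices. The resulting algebraicity is known; see also [KS].

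### 0.3. What is done where

— Chapter 1 constructs the decompositions and proves th. 0.1. The key step is prop. 1.1. It replaces each vertex of an ordinary decomposition by a weighted sum of its translates, with weights that solve an interpolation problem.

— Chapter 2 builds the generating function and proves th. 0.3.

— Chapter 3 proves th. 0.4 and 0.6.

## 1. Shintani decompositions

### 1.1. Notation

We write $e=(e_1,\dots,e_n)$ for the canonical basis and $\|\ \|$ for the sup norm. An $n$-tuple of vectors is identified with the matrix having them as columns. We fix a lattice $V$ and a countable group $X$ with $V\subset X\subset\mathbb T$. Note that $\sum_{v\in V}\|v\|^{-\varepsilon}<\infty$ for all $\varepsilon>0$. The letter $Y$ always denotes a set $Vw_1\times\dots\times Vw_n$ with $w_i\in X$.

A point $z\in\mathbb T$ is *generic* if, for every $f\in X$ and $\varepsilon>0$,
$$|\ell_f(vz)|\gg\|v\|^{1-\varepsilon}\qquad(v\in V).$$
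By the Borel–Cantelli lemma, as in [C2, §1.3], almost every $z$ is generic. If $X\subset\mathbf R^n$, almost every $y\in\mathbf R^n$ is generic, and then so is $y+i\xi$ for all $\xi\in\mathbf R^n$.

Let $\mathcal M=\mathbf C[x,u,\bar u]$, where $x,u\in\mathbf C^n$. The group $\mathrm{GL}_n(\mathbf C)$ acts on it by $(Am)(x,u)=m(A^{-1}x,{}^t\!Au)$. Give degree $-1$ to the $x_i$ and degree $1$ to the $u_i,\bar u_i$, and let $\mathcal M_d$ be the part of degree $d$. The monomials are eigenvectors for $V$. We write $m\mapsto m^\natural$ for the projection onto the $V$-invariants.

### 1.2. Cycles with polynomial coefficients

Fix $d$, and let $C_r=\mathbf C[X^r]\otimes\mathcal M_d$, with the diagonal action of $V$. Let $\partial=\sum_i(-1)^{i-1}\partial_i$, where $\partial_i$ omits the $i$-th vertex. An element $c\in C_n$ is a *cycle* if $\partial c$ vanishes in the coinvariants of $C_{n-1}$.

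Orient $H$ by the projection of the simplex $(e_1,\dots,e_n)$, and give $H/\mathrm{Log}\,V$ volume $1$. Choose $\lambda:X\to\mathrm{Log}\,V$ with $\lambda(vf)=\mathrm{Log}\,v+\lambda(f)$. For $B\in X^n$, let $\mathrm{vol}(B)\in\mathbf Q$ be the oriented volume of the simplex $\lambda(B)$. This is a $V$-invariant cocycle. The *class* of a cycle $c=\sum B\otimes m_B$ is
$$[c]=\sum\mathrm{vol}(B)\,m_B^\natural .$$

If $\eta_1,\dots,\eta_{n-1}$ is a basis of $V$, the simplices $(1,\eta_{\sigma(1)},\eta_{\sigma(1)}\eta_{\sigma(2)},\dots)$, for $\sigma\in S_{n-1}$, and their translates triangulate $H$ via $\mathrm{Log}$. Let $\mathcal B=\sum n_{\mathbf v}\mathbf v\in\mathbf Q[V^n]$ be the sum of these $(n-1)!$ simplices over all orderings of their vertices, with $n_{\mathbf v}=\pm1/n!$ according to the orientation. Then $\mathrm{vol}(\mathcal B)=1$. Every facet bounds two simplices, lying on opposite sides, so *each* $\partial_i\mathcal B$ vanishes in the coinvariants.

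The complex $\mathbf C[X^\bullet]$ is a free resolution of the $V$-module $\mathbf C$. Non-trivial characters of $V$ have no homology, and $H_{n-1}(V,\mathbf C)$ is a line. Hence the class identifies $H_{n-1}(V,\mathcal M_d)$ with $\mathcal M_d^V$, and every cycle satisfies
$$c-\mathcal B\otimes[c]\ \in\ \partial C_{n+1}+\sum_{v\in V}(v-1)C_n.\tag{1.1}$$

**Proposition 1.1.** *Let $m:Y\to\mathcal M_d$ be polynomial in the entries of $B$ and $\bar B$, with $m(vB)=v\,m(B)$ for $v\in V$. Every $V$-invariant element of the span of $m(Y)$ is the class of a cycle of the form $\sum_{B\in Y}\beta_B\,B\otimes m(B)$, with $\beta_B\in\mathbf C$.*

*Proof.* For $\mathbf v\in V^n$, write $\mathbf{vw}=(v_iw_i)_i$. There is a finite set $S$ of characters of $V$ such that
$$m(\mathbf{vw})=\sum_{\tau\in S^n}\tau_1(v_1)\cdots\tau_n(v_n)\,m_\tau .$$
By independence of characters, $V$ acts on $m_\tau$ through $\tau_1\cdots\tau_n$. It therefore suffices to realize $m_\pi$, for $\pi\in S^n$ with $\pi_1\cdots\pi_n=1$.

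The characters in $S$, together with their products by the $n-1$ coordinates of $a\mapsto\lambda(aw_i)\in H$, are linearly independent functions on $V$. So there are finitely supported functions $p_i:V\to\mathbf C$ such that, for all $\chi\in S$,
$$\sum_ap_i(a)\chi(a)=\delta_{\chi,\pi_i},\qquad\sum_ap_i(a)\chi(a)\lambda(aw_i)=0.\tag{1.2}$$
Define a linear map $\Psi:\mathbf C[V^n]\to C_n$ by
$$\Psi(\mathbf v)=\sum_{\mathbf a\in V^n}\Big(\prod_i\frac{p_i(a_i)}{\pi_i(v_i)}\Big)\ \mathbf{avw}\otimes m(\mathbf{avw}).$$
It is $V$-equivariant because $\prod_i\pi_i=1$. The chain $c=\Psi(\mathcal B)$ has the required form.

In $\partial_i\Psi(\mathbf v)$, the variable $a_i$ appears only in the coefficients. By (1.2), summing over it retains the $m_\tau$ with $\tau_i=\pi_i$, and the dependence on $v_i$ then cancels. Thus $\partial_i\Psi=\Psi_i\partial_i$ for an equivariant map $\Psi_i$. It follows that each $\partial_ic$ vanishes in the coinvariants, and $c$ is a cycle.

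Finally, $\mathrm{vol}(\mathbf{avw})$ is a fixed multiple of the determinant with columns $(1,\mathrm{Log}\,v_i+\lambda(a_iw_i))\in\mathbf R\oplus H$. Multilinearity and (1.2) give
$$\sum_{\mathbf a}\Big(\prod_ip_i(a_i)\tau_i(a_i)\Big)\mathrm{vol}(\mathbf{avw})=\delta_{\tau,\pi}\,\mathrm{vol}(\mathbf v).$$
Hence $[c]=\mathrm{vol}(\mathcal B)\,m_\pi=m_\pi$. ∎

### 1.3. The cocycle $g$

For an $n$-tuple $B=(f_i)$ of non-zero vectors and $m\in\mathcal M_d$, put
$$g_B(z)=\frac{\det B}{\ell_{f_1}(z)\cdots\ell_{f_n}(z)},\qquad g(B\otimes m)(z,u)=m(-\partial_z,u)\,g_B(z).$$
This is the cocycle used by Colmez [C1] and Sczech [Sc]. The relation $\sum_{i=0}^n(-1)^i\det\big((f_l)_{l\ne i}\big)f_i=0$ gives $g\circ\partial=0$. Moreover, $g$ is $V$-equivariant if we let $(vG)(z,u)=G(vz,vu)$.

Choose a smooth partition of unity $\rho_1,\dots,\rho_n$ on $\mathbf P^{n-1}(\mathbf C)$, with $\rho_i$ supported in $\{|u_i|>\frac12\|u\|\}$. Put
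$$\gamma_B(u)=\det\big(\rho_i(f_lu)\big)_{i,l},\qquad\gamma=\sum n_{\mathbf v}\gamma_{\mathbf v}.$$
On the support of $\gamma$, one has $|u_i|\gg\|u\|$ for every $i$.

**Lemma 1.2.** *If $u\in\mathbb T$, then $\sum_{v\in V}\gamma(vu)=1$.*

*Proof.* Let $\Delta$ be the simplex $(e_1,\dots,e_n)$, with volume $1$. Let $R:H\to\Delta$ be affine on each simplex of the triangulation, with $R(\mathrm{Log}\,v)=(\rho_i(vu))_i$. The sum is the integral over $H$ of the pull-back of the volume form of $\Delta$.

If $R(x)_i\ne0$, then $x_i\ge\max_lx_l-O(1)$, which is positive for large $x$. So for large $x$ we have $R(x)\in\partial\Delta$ and $\mathrm{Tr}(xR(x))>0$. The inequality shows that $R$ maps a large sphere to $\partial\Delta$ with degree $1$, and the result follows. ∎

Call a function *tame* (relative to $Y$) if it is a finite sum of terms
$$b(u)\prod_i\ell_{f_i}(z)^{-k_i}z_i^{-k_i'},\qquad (f_i)\in Y,\quad k_i,k_i'\in\mathbf N,$$
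of total degree $d-n$. Here $b$ is smooth and positively homogeneous on $\mathbf C^n\smallsetminus\{0\}$, and $|u_i|\gg\|u\|$ on its support whenever $k_i'>0$.

**Proposition 1.3.** *Let $c$ be a cycle supported on $Y$.*

(i) *The difference $g(c)-\gamma(u)\,g(e\otimes[c])$ is a finite sum of terms $vG-G$, with $v\in V$ and $G$ tame.*

(ii) *If $d<n$, $z$ is generic and $u\in\mathbb T$, then*
$$\sum_{v\in V}g(c)(vz,vu)=g(e\otimes[c])(z,u),$$
*and each term of $c$ contributes an absolutely convergent series.*

*Proof.* For $f\in X$, let $\tilde f$ be the formal combination of vertices $\sum_i\rho_i(fu)[e_i]$. Extend $B\mapsto g_B$ multilinearly to such combinations. They have total mass $1$, so the cocycle relation still holds. Put
$$\tilde g(B\otimes m)=m(-\partial_z,u)\,g_{(\tilde f_1,\dots,\tilde f_n)}=\gamma_B(u)\,g(e\otimes m),$$
$$h\big((f_1,\dots,f_{n-1})\otimes m\big)=m(-\partial_z,u)\sum_{r=1}^{n-1}(-1)^{r-1}g_{(f_1,\dots,f_r,\tilde f_r,\dots,\tilde f_{n-1})}.$$
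Both maps are $V$-equivariant, because $g_B$ does not change when $e_i$ is replaced by $ve_i$. We have $\tilde g\circ\partial=0$, and the prism identity gives $\tilde g-g=h\circ\partial$.

The faces of elements of $Y$ span a direct summand of the $V$-module $C_{n-1}$, on which $h$ takes tame values. As $c$ is a cycle, $h(\partial c)$ is a sum of terms $vG-G$ with $G$ tame. The values of $\tilde g$ are tame, so by (1.1) the same holds for $\tilde g(c)-\tilde g(\mathcal B\otimes[c])$. This proves (i).

Under the hypotheses of (ii), a tame function satisfies $G(vz,vu)\ll\|v\|^{d-n+\varepsilon}$. This gives the absolute convergence, and shows that the terms $vG-G$ sum to $0$. Since $g(e\otimes[c])$ is $V$-invariant, lemma 1.2 finishes the proof. ∎

### 1.4. The complex case

#### 1.4.1. Existence

Let $\omega(t)=\bar t^{\,j}/t^k$ with $j\ge0$ and $k\ge1$. Let
$$\mu=\frac{\mathrm N(x)^{k-1}\,\overline{\mathrm N(u)}^{\,j}}{(k-1)!^n}.$$
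It is $V$-invariant, of degree $d=n(j-k+1)$. Working in the coordinates $\ell_{f_i}(z)$, one finds for any basis $B$ that
$$g(B\otimes B\mu)(z,z)=\det B\cdot\omega_B(z).$$
In particular $g(e\otimes\mu)(z,z)=\omega(\mathrm N(z))$.

**Proposition 1.4.** *For every $Y$, there is a cycle $c$ supported on $Y$, of class $\mu$, such that $g(c)(z,z)=\sum_B\alpha_B\omega_B(z)$, where $B$ runs over finitely many bases in $Y$. In the setting of th. 0.6, with $X=F^*$, one can take $\alpha_B\in K\det B$.*

*Proof.* The map $m(B)=(\det B)^{n(k-1)}B\mu$ extends to an equivariant polynomial in $B$ and $\bar B$. Rescaling a column of $B$ multiplies it by a scalar.

Choose $v_i\in V$ whose $i$-th coordinate is strictly the largest in absolute value. After rescaling the columns, $(v_i^rw_i)_i$ tends to $e$ as $r\to\infty$. The span of $m(Y)$ is finite-dimensional, hence closed, so it contains $m(e)=\mu$. Prop. 1.1 now provides $c$, with $\alpha_B=\beta_B(\det B)^{n(k-1)+1}$. Tuples which are not bases contribute nothing, since $g_B=0$ for them.

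In the setting of th. 0.6, coordinates in a basis $B_0$ of $F/K$ define a $K$-structure on $\mathcal M$. The action of $V$, the projection $\natural$, the element $\mu$ and the elements $(\det B_0)^{-n(k-1)}m(B)$ are all $K$-rational. Being a cycle of class $\mu$ is therefore a linear system over $K$ in the unknowns $(\det B_0)^{n(k-1)}\beta_B$. It has a complex solution, hence a solution in $K$. ∎

If $j<k$, then $d<n$, and prop. 1.3 (ii) with $u=z$ gives (0.1). Taking $Y=V^n$, and using complex conjugation for the second family of characters, we obtain the existence statements of th. 0.1.

#### 1.4.2. Behaviour at special points

Let now $\omega$ be any character with $|\omega(t)|=|t|^{-\sigma}$ and $\sigma>0$. Fix $0<p\le1$ with $n\sigma p<2$. Let $\|\varphi\|_r$ be the mean of $|\varphi|^p$ over the disc $|t|\le r$. It is subadditive in $\varphi$.

**Lemma 1.5.** *Let $\varphi(t)=\prod_{i=1}^n\omega(1+b_it)$ with $|b_i|\le b$. For $\nu\in\mathbf N$, let $\varphi_\nu$ be its Taylor polynomial of degree $<\nu$ in $t,\bar t$. Then $\|\varphi-\varphi_\nu\|_r\le C_\nu(br)^{\nu p}$, with $C_\nu$ independent of $r$, $b$ and the $b_i$.*

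*Proof.* If $br\le\frac12$, this is Taylor's formula. Otherwise, $\varphi_\nu\ll(br)^\nu$ on the disc. Also $\|\varphi\|_r\ll1$ by Hölder's inequality, since the means of $|1+t|^{-n\sigma p}$ over the discs centred at $0$ are bounded. ∎

*End of the proof of th. 0.1 (ii).* Suppose that $\inf_v|\mathrm{Tr}(vz)|>0$. The $n$ linear forms in $\omega_B(vz)$ are bounded below, and the largest is $\gg\|v\|$. So $\omega_B(vz)\ll\|v\|^{-\sigma}$, and the right side of (0.1) converges to a number $Z$.

Choose $u$ such that (0.1) holds at $z+tu$ for almost all $t\in\mathbf C$. Write $\omega_B(v(z+tu))=\omega_B(vz)\varphi_{v,B}(t)$. Then
$$\|\omega(\mathrm N(z+tu))-Z\|_r\le\sum_{v,B}|\alpha_B\omega_B(vz)|^p\,\|\varphi_{v,B}-1\|_r .$$
By lemma 1.5, the last factors are uniformly bounded, and each tends to $0$ with $r$. Dominated convergence gives $Z=\omega(\mathrm N(z))$. ∎

#### 1.4.3. Necessity

Suppose that (0.1) holds for a character $\omega$ not listed in th. 0.1. Convergence at a generic point forces $\sigma>0$.

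By a *product of length $r$* we mean a function $\omega(\ell_1)\cdots\omega(\ell_r)$, where the $\ell_i$ are independent linear forms. Two products are *similar* if they have the same set of hyperplanes $\ker\ell_i$. Similar products are proportional. The group $V$ acts freely on the finite non-empty subsets of $\mathbb T/\mathbf C^*$. After merging terms, we may therefore assume that the $\omega_{vB}$ are pairwise non-similar and that all $\alpha_B$ are non-zero.

Let $f$ be a vertex of one of the $B$, and let $\ell=\ell_f$. Finitely many $\omega_{vB}$ involve $\ker\ell$. Their contribution is $\omega(\ell)\,h$, where $h$ is a non-trivial linear combination of pairwise non-similar products of length $n-1$.

*Step 1: $h=0$.* Fix $u$ with $\ell(u)=1$. The vertices $vf'$ not proportional to $f$ stay away from $f$ in $\mathbf P^{n-1}(\mathbf C)$. Hence the restriction of $\ell_{vf'}$ to $\ker\ell$ has norm $\gg\|v\|$. By Borel–Cantelli and Fubini, almost every $z\in\ker\ell$ has the following properties:

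- $z\in\mathbb T$, and (0.1) holds at $z+tu$ for almost all $t$;
- $|\ell_{vf'}(z)|\gg\|v\|^{1-\varepsilon}$ for these vertices and every $\varepsilon>0$.

For the terms not involving $\ker\ell$, we have $\omega_B(vz)\ll\|v\|^{-n\sigma(1-\varepsilon)}$, and lemma 1.5 applies with $b\ll\|v\|^\varepsilon$. Given $\nu$, both the Taylor polynomials and the error terms are summable over $v$ once $\varepsilon$ is small. So there is a polynomial $R_\nu(t,\bar t)$ with
$$\|\omega(t)h(z+tu)-R_\nu\|_r=O(r^{\nu p})\qquad(r\to0).$$
Write $h(z+tu)=\sum h_{ab}t^a\bar t^{\,b}$. Distinct characters of $\mathbf C^*$ are linearly independent on the annulus $\frac12\le|t|\le1$. Rescaling to this annulus, we deduce that $h_{ab}=0$ unless $\omega(t)t^a\bar t^{\,b}$ is a polynomial in $t,\bar t$.

If $\omega$ is not a Laurent monomial in $t,\bar t$, all the $h_{ab}$ vanish. Then $h$ vanishes on a set of positive measure. It is real analytic on the complement of finitely many complex hyperplanes, which is connected, so $h=0$.

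The remaining case is $\omega(t)=t^{-k}\bar t^{-k'}$ with $k,k'\ge1$. Write $h(z)=h^*(z,\bar z)$, with $h^*(z,z')$ rational. Since $h_{0b}=0$ for all $b$, the function $h^*$ vanishes at the points $(z,\bar z+t\bar u)$. These are Zariski dense in $\ker\ell\times\mathbf C^n$.

Split $h^*=\sum_Lh_L^*$ according to the line $L$ on which the $n-1$ forms vanish. Sending $z'$ to infinity in the direction $\bar L$ shows that each $h_L^*$ vanishes on $\ker\ell\times\mathbf C^n$. But $h_L^*$ is invariant under translation of $z$ by $L$, and $\mathbf C^n=\ker\ell\oplus L$. Hence $h_L^*=0$ for all $L$, and again $h=0$.

*Step 2: pairwise non-similar products of the same length $r\ge1$ are linearly independent.* Take a non-trivial relation with $r$ minimal. Let $L$ be the common kernel of the forms in one of its terms. If $L\ne0$, send $z$ to infinity along a general vector of $L$. Only the terms with common kernel $L$ survive. We thus get a non-trivial relation on $\mathbf C^n/L\cong\mathbf C^r$.

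For $r=1$ it has a single term, which is absurd. For $r\ge2$, the argument of step 1 applies to this finite relation and gives a non-trivial relation of length $r-1$, contrary to minimality.

The two steps contradict each other. This completes the proof of th. 0.1. ∎

### 1.5. The real case

Suppose that $X\subset\mathbf R^n$, and let $Q(s)=s^{\delta_0}(s-1)^{\delta_1}$ with $\delta_0,\delta_1\in\{0,1\}$. For $B=(f_i)\in\mathrm{GL}_n(\mathbf R)$, use the coordinates $t_i=\ell_{f_i}(y)$ and $x=\sum x'_if_i$, so that $\mathrm{Tr}(xy)=\sum x'_it_i$. Put
$$D_B=\prod_iQ(-t_i\,\partial/\partial t_i).$$
Let $\mu\in\mathbf C[x,u]$ now denote the symbol of $D_e$, defined by $D_e\exp(-\mathrm{Tr}(xy))=\mu(x,y)\exp(-\mathrm{Tr}(xy))$. It is $\mathbb T$-invariant, of degree $0$, and $D_B$ has symbol $B\mu$.

A monomial $x^au^b$ of degree $0$ is $V$-invariant only if $a=b$. Hence, for $A\in\mathrm{GL}_n(\mathbf R)$, the element $(A\mu)^\natural$ is the symbol of a polynomial $P_A(\vartheta)$, independent of $V$. The polynomial $p_A(s)=P_A(s,\dots,s)$ is the constant term of the Laurent polynomial $\mathrm N(y)^sD_A\mathrm N(y)^{-s}$. In particular $p_e=Q^n$.

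**Lemma 1.6.** *Let $A_0$ be the matrix with $2$ on the diagonal and $1$ elsewhere. Then $\gcd(p_e,p_{A_0})=Q$.*

*Proof.* We must show that each root of $Q$ is a simple root of $p_{A_0}$. Formal transposition sends $\vartheta_i$ to $1-\vartheta_i$, and commutes with $\natural$ and with linear changes of variables. So $p_{A_0}(1-s)$ is the polynomial attached to $Q(1-s)$. It therefore suffices to treat the root $0$, when $\delta_0=1$.

Then $D_{A_0}1=0$, so $p_{A_0}(0)=0$. By symmetry, $p_{A_0}'(0)$ is $-n$ times the constant term of $D_{A_0}\log y_1$. This function is a polynomial in the $y_i/y_1$, so its constant term is its value at $e_1$.

We have $(n+1)y_1=nt_1-t_2-\dots-t_n$, and $t=(2,1,\dots,1)$ at $e_1$. Near this point,
$$\log y_1=\log\frac{nt_1}{n+1}-\sum_{b=(b_2,\dots,b_n)\ne0}\frac{(|b|-1)!}{b!}\prod_{i\ge2}\Big(\frac{t_i}{nt_1}\Big)^{b_i}.$$
It follows that
$$p_{A_0}'(0)=n\sum_{b\ne0}\frac{(|b|-1)!}{b!\,(2n)^{|b|}}\,Q(|b|)\prod_{i\ge2}Q(-b_i).$$
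The non-zero terms all have the same sign, and the terms with all $b_i\ge2$ are non-zero. ∎

As in [C2], let $\chi_B(x,y)=\epsilon(\det B)\prod_i\epsilon(t_i)$ if all $x'_it_i$ are positive, and $0$ otherwise. Put
$$\kappa_B(x,y)=\chi_B(x,y)\,D_Be^{-\mathrm{Tr}(xy)}=\epsilon(\det B)\prod_i\epsilon(t_i)\,\kappa(x'_it_i),$$
where $\kappa(r)=\mathbf 1_{r>0}\cdot Q(-r\frac d{dr})e^{-r}$. The function $\kappa$ is continuous if $\delta_0=1$. For $v\in V$, one has $\kappa_{vB}(x,y)=\kappa_B(v^{-1}x,vy)$. The *walls* of $B$ are the hyperplanes $x'_i=0$.

**Proposition 1.7.** *For every $A\in\mathrm{GL}_n(\mathbf R)$ and every $Y$, there are finitely many bases $B\in Y$ and constants $\alpha_B$ such that, for generic $y\in\mathbf R^n$,*
$$\sum_{v\in V}\sum_B\alpha_B\,\kappa_{vB}(x,y)=\chi_e(x,y)\,P_A(\vartheta)e^{-\mathrm{Tr}(xy)}.$$
*This holds for all $x\in(\mathbf R^*)^n$ if $\delta_0=1$, and for those on no wall of any $vB$ if $\delta_0=0$.*

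*Proof.* The map $m(B)=(\det B)^{2n}B\mu$ is an equivariant polynomial in $B$, homogeneous in each column. Distinct monomials of the same degree define distinct characters of $V$, so $Y$ is Zariski dense in $(\mathbf P^{n-1})^n$. Hence the span of $m(Y)$ contains $A\mu$. Being $V$-stable, it also contains $(A\mu)^\natural$. Prop. 1.1 gives a cycle $c$ of class $(A\mu)^\natural$ with $g(c)=\sum\alpha_B\,g(B\otimes B\mu)$.

For any $m'\in\mathbf C[x,u]$, integration in the coordinates $x'_i$ gives
$$\int_{\mathbf R^n}\chi_B(x,y)\,m'(x,y)\,e^{-\mathrm{Tr}(x(y+i\xi))}dx=g(B\otimes m')(y+i\xi,y).$$
It also gives $\|\kappa_{vB}(\cdot,y)\|_{L^1}=\|\kappa\|_{L^1}^n|g_B(vy)|$, which is summable over $v$. So the series converges in $L^1$. By prop. 1.3 (ii), the two sides have the same Fourier transform, and they agree for almost all $x$.

If $\kappa_{vB}(x,y)\ne0$ and $x=\sum x'_ivf_i$, then $\sum|x'_i\,\ell_{f_i}(vy)|=\mathrm{Tr}(xy)$. Hence $x'_i\ll\|x\|\,\|v\|^{-1/2}$, and
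$$|\mathrm N(x)|=|\mathrm N(v^{-1}x)|\ll\|x\|^n\|v\|^{-n/2}.$$
The series is therefore locally finite on $(\mathbf R^*)^n$. Both sides are continuous at the points in the statement, so they agree there. ∎

## 2. Shintani's method and generating series

### 2.1. Adapted functions

In this section, $K$ is $\mathbf Q$ or an imaginary quadratic field, $\mathcal O$ is its ring of integers, and $F/K$ has degree $n\ge2$. Let $Q$ be as in §1.5. A function $\phi\in\mathcal S(F)$ is *$Q$-adapted* to a basis $B=(f_i)$ of $F/K$ if:

- when $\delta_0=0$, it vanishes on the walls of $B$;
- when $\delta_1=0$, it has integral $0$ on every line $\alpha+Kf_i$.

Equivalently, in the coordinates of $B$, it is a sum of products $\varphi_1\otimes\dots\otimes\varphi_n$ with $\varphi_i(0)=0$ if $\delta_0=0$, and $\int\varphi_i=0$ if $\delta_1=0$. For $Q=1$ and $K=\mathbf Q$, this is Hirose's regularity condition [H].

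**Lemma 2.1.** *Suppose that $\phi(0)=0$ if $\delta_0=0$, and that $\int\phi=0$ if $\delta_1=0$. Then $\phi$ is a finite sum of functions, each $Q$-adapted to some basis.*

*Proof.* Identify $F$ with $K^n$ so that $\phi$ is supported on $\mathcal O^n$ and constant modulo an integer $M$. We claim that $\phi$ is a linear combination of functions $\mathbf 1_{a+M_0\mathcal O^n}\cdot\xi$, where:

- $M_0,M_1$ are coprime integers, $a\in\mathcal O^n$, and $\xi$ is a character of $(\mathcal O/M_1)^n$;
- $a\not\equiv0\bmod M_0$ if $\delta_0=0$, and $\xi\ne1$ if $\delta_1=0$.

If at most one $\delta_i$ is $0$, expand $\phi$ in point masses or in characters modulo $M$. If both are $0$, choose a prime $l\nmid M$. On $(\mathcal O/l)^n$, write $1=\theta+\theta'$ with $\theta(0)=0$ and $\sum\theta'=0$. In $\phi\theta$, expand $\phi$ in characters and $\theta$ in point masses. In $\phi\theta'$, do the opposite. This proves the claim.

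Such a function is a product of functions of one variable. It is adapted to the canonical basis provided that no coordinate of $a$ is $0$ modulo $M_0$ (if $\delta_0=0$), and no component of $\xi$ is trivial (if $\delta_1=0$). The first condition is reached by adding a non-zero coordinate to the zero ones, using elementary matrices congruent to $1$ modulo $M_1$. The second is reached in the same way, using elementary matrices congruent to $1$ modulo $M_0$. ∎

**Lemma 2.2.** *Let $\phi$ be $Q$-adapted to $W=(w_i)$, and let $(w_i^\vee)$ be the dual basis for the trace. For every small enough subgroup $V$ of finite index in $U_F$:*

(i) *$\phi$ is $V$-invariant;*

(ii) *the elements of $\prod Vw_i$ are bases to which $\phi$ is $Q$-adapted;*

(iii) *the elements of $\prod Vw_i^\vee$ are bases to whose duals $\phi$ is $Q$-adapted.*

*Proof.* Identify $F$ with $K^n$ by $W$. Choose $M\ge2$ such that $\phi$ is supported on $M^{-1}\mathcal O^n$ and constant modulo $M\mathcal O^n$. Let $A\in\mathrm M_n(\mathcal O)$ be congruent to $1$ modulo $M^2$. Then $A$ is invertible over $K$, and its adjugate $A^*$ is also congruent to $1$. We show that $\phi$ is adapted to the columns of $A$.

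Let $x\in M^{-1}\mathcal O^n$. If $\delta_0=0$ and $x$ lies on the $i$-th wall, then $(A^*x)_i=0$. So $x_i\in M\mathcal O$, and $\phi(x)=\phi(x-x_ie_i)=0$. If $\delta_1=0$, then
$$\sum_{a\in M^{-1}\mathcal O/M\mathcal O}\phi(x+aAe_i)=\sum_{a\in M^{-1}\mathcal O/M\mathcal O}\phi(x+ae_i)=0.$$
A line of direction $Ae_i$ meets $M^{-1}\mathcal O^n$ in finitely many cosets of $M^{-1}\mathcal O\,Ae_i$, so $\phi$ has integral $0$ on it.

Now take $V$ inside the group of units whose matrix is integral and congruent to $1$ modulo $M^2$. This gives (i) and (ii). An element of $\prod Vw_i^\vee$ has, in the basis $(w_i^\vee)$, a matrix $A$ as above. Its dual is proportional to the basis with matrix ${}^t\!A^*$ in $W$, which gives (iii). ∎

### 2.2. Summing geometric series

Let $F$ be totally real, $K=\mathbf Q$ and $X=F^*$. If $\phi$ is $Q$-adapted to $B$ and all $t_i=\ell_{f_i}(y)$ are non-zero, put
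$$\Phi_B(\phi,y)=\sum_{\alpha\in F}\phi(\alpha)\kappa_B(\alpha,y).$$

**Lemma 2.3.** *The function $\Phi_B(\phi,\cdot)$ is the image under $D_B$ of an element of $\mathbf C[q^\alpha,\frac1{1-q^\alpha}]$. It extends analytically to $\mathbf R^n$, and decays exponentially with all its derivatives. When the $|t_i|$ are bounded below, the sum of the absolute values of its terms is $O(e^{-c\|y\|})$ for some $c>0$.*

*Proof.* We may assume that $\phi=\varphi_1\otimes\dots\otimes\varphi_n$ as in §2.1. The series is then a product of series in one variable. Let $\varphi$ be one of the $\varphi_i$, of period $M$, and put
$$h(t)=\frac{\sum_{0<a\le M}\varphi(a)e^{-at}}{1-e^{-Mt}}.$$
This equals $\sum_{a>0}\varphi(a)e^{-at}$ for $t>0$, and $-\sum_{a\le0}\varphi(a)e^{-at}$ for $t<0$.

The constant term $\varphi(0)$ is either zero or killed by $Q(-t\frac d{dt})$. Therefore
$$Q\big(-t\tfrac d{dt}\big)h(t)=\epsilon(t)\sum_a\varphi(a)\kappa(at),$$
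and the estimates at infinity follow. The polar part of $h$ at $0$ is a multiple of $t^{-1}\int\varphi$. It too is either zero or killed by $Q(-t\frac d{dt})$, which gives the analyticity. ∎

For $Q=s(s-1)$, the operator used here is the one with which Riemann passed from the theta function to $\xi(s)$.

### 2.3. The fundamental identity

*Proof of th. 0.3.* Write $\phi=\sum_r\phi_r$ as in lemma 2.1. Choose a group $V$ of totally positive units, of finite index in $U_F$, for which lemma 2.2 holds for every $\phi_r$. Let $Y_r$ be the set of bases in (ii) of that lemma.

For $A\in\{e,A_0\}$, prop. 1.7 applied to $Y_r$ gives constants $\alpha_{r,B}$. Put
$$\Phi^A=\sum_r\sum_B\alpha_{r,B}\,\Phi_B(\phi_r,\cdot).$$
If $y$ is generic, the last statement of lemma 2.3 allows us to rearrange the sums. Since $\phi_r$ is $V$-invariant and $\kappa_B(0,y)=0$, we get
$$\sum_{v\in V}\Phi^A(vy)=\sum_r\sum_{\beta\in F^*}\phi_r(\beta)\sum_{v,B}\alpha_{r,B}\,\kappa_{vB}(\beta,y)=P_A(\vartheta)\Theta(\phi,y).$$
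The second equality is prop. 1.7. It applies because, when $\delta_0=0$, the function $\phi_r$ vanishes on the walls of all the $vB$. The two outer terms are continuous on $(\mathbf R^*)^n$, so they agree everywhere on it.

By lemma 1.6, there are polynomials $R,R_0$ with $Rp_e+R_0p_{A_0}=Q$. If $Q=1$, take $R=1$ and $R_0=0$. Put
$$P(\vartheta)=R(\vartheta_1)P_e(\vartheta)+R_0(\vartheta_1)P_{A_0}(\vartheta),\qquad\Phi=\frac{R(\vartheta_1)\Phi^e+R_0(\vartheta_1)\Phi^{A_0}}{[U_F:V]}.$$
Lemma 2.3 gives (i). The $\vartheta_i$ commute with multiplication of $y$ by a unit, and $\psi(v)\mathrm N(v)\Theta(\phi,vy)=\Theta(\phi,y)$ for $v\in U_F$. Summing first over $V$, then over $U_F/V$, gives (ii). ∎

## 3. $L$-functions

### 3.1. Totally real fields

*Proof of th. 0.4.* Let $Z(s)$ be the integral in (i). As $\Phi$ is a Schwartz function, it converges absolutely for $\mathrm{Re}(s)>0$.

Suppose first that $\mathrm{Re}(s)>1$. Fold the integral onto $(\mathbf R^*)^n/U_F$, apply th. 0.3 (ii), and unfold the sum defining $\Theta$. Everything converges absolutely, and we find
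$$Z(s)=\sum_{\alpha\in F^*/U_F}\frac{\phi(\alpha)\psi(\alpha)}{|\mathrm N(\alpha)|^s}\int_{\mathbf R_{>0}^n}\big(P(\vartheta)e^{-\mathrm{Tr}(y)}\big)\mathrm N(y)^{s-1}dy .$$
Integration by parts shows that the last integral is $P(s,\dots,s)\Gamma(s)^n=Q(s)\Gamma(s)^n$. This proves (i), by analytic continuation.

For $a\in\mathbf Z/2$, consider the tempered distribution
$$T_{a,s}=\Gamma(s)^{-1}\epsilon(y)^{a+1}|y|^{s-1}$$
on $\mathbf R$. The relation $T_{a,s}=(d/dy)^kT_{a+k,s+k}$ continues it to an entire function of $s$. By (i),
$$Q(s)L(\phi,\psi,s)=\langle T_{a_1,s}\otimes\dots\otimes T_{a_n,s},\Phi\rangle=\langle T_{a_1+k,s+k}\otimes\dots\otimes T_{a_n+k,s+k},\nabla^k\Phi\rangle .$$
This proves (ii). As $s\to0$, the distribution $T_{1,s}$ tends to twice the Dirac mass at $0$, and $s^{-1}T_{0,s}$ tends to the principal value of $1/y$. This gives (iii). ∎

### 3.2. Extensions of an imaginary quadratic field

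We use the notation and hypotheses of th. 0.6 (i). Consider the finite sums $G$ of terms
$$b(z)\prod_i\ell_{f_i}(z)^{-k_i},\qquad(f_i)\in Y,\quad k_i\in\mathbf N,$$
where $b$ is smooth on $\mathbf C^n\smallsetminus\{0\}$ and positively homogeneous of some complex degree. They include the $\omega_B$ for $B\in Y$, and the restrictions of tame functions to $u=z$. They are defined on the support of $\phi$, since $\phi$ vanishes on the hyperplanes $\ell_{f_i}=0$.

**Lemma 3.1.** *Let $\varrho\in\mathcal C_c^\infty(\mathbf C^n)$ be equal to $1$ near $0$. The limit*
$$\Sigma(G)=\lim_{r\to\infty}\sum_{\alpha\in F}\phi(\alpha)G(\alpha)\varrho(2^{-r}\alpha)\qquad(r\in\mathbf N)$$
*exists and does not depend on $\varrho$. Moreover, $\Sigma(vG)=\Sigma(G)$ for $v\in V$.*

*Proof.* We claim that, for $\varrho_0\in\mathcal C_c^\infty(\mathbf C^n\smallsetminus\{0\})$ and every $\nu$,
$$\sum_\alpha\phi(\alpha)G(\alpha)\varrho_0(\alpha/R)=O(R^{-\nu})\qquad(R\to\infty).$$
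Take $G$ to be a single term, and use the coordinates $t_i=\ell_{f_i}$. By a partition of unity, we may assume that one of them, say $t_1$, does not vanish on the support of $\varrho_0$.

There are $O(R^{2n-2})$ relevant values of $(t_2,\dots,t_n)$. For these, the factors $t_i^{-k_i}$ with $i\ge2$ are bounded, since the $t_i$ are non-zero elements of a lattice. The sum over $t_1$ pairs a periodic function of mean $0$ with $R^{O(1)}\beta(t_1/R)$, where $\beta$ stays in a bounded subset of $\mathcal C_c^\infty(\mathbf C)$. By Poisson summation, it decays faster than any power of $R$. This proves the claim.

Applying the claim to $\varrho(z/2)-\varrho(z)$ gives the existence of the limit. Applying it to the difference of two cut-off functions gives the independence. Finally, $\phi$ is $V$-invariant, so replacing $G$ by $vG$ amounts to changing $\varrho$. ∎

*Proof of th. 0.6.* Let $c$ and the $\alpha_B$ be given by prop. 1.4. They satisfy (0.1) if $j<k$, by §1.4.1. Put
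$$G_s(z)=\gamma(z)\,\omega(\mathrm N(z))\,|\mathrm N(z)|^{-2s}.$$
This function is smooth and homogeneous on $\mathbf C^n\smallsetminus\{0\}$. Prop. 1.3 (i) and lemma 3.1 give
$$\sum_B\alpha_B\,\Sigma(\omega_B)=\Sigma(G_0).$$

The estimates in lemma 3.1 are locally uniform in $s$, so $\Sigma(G_s)$ is entire. For large $\mathrm{Re}(s)$ it equals $L_V(\phi,\omega,s)$, by lemma 1.2. Hence $\Sigma(G_0)=L_V(\phi,\omega,0)$.

The same argument in one variable shows that
$$E(\varphi)=\lim_r\sum_a\varphi(a)\omega(a)\varrho(2^{-r}a)$$
when $\varphi(0)=\int\varphi=0$. Taking for $\varrho$ a product in the coordinates $\ell_{f_i}$, we obtain $\Sigma(\omega_B)=E_B(\phi)$. This proves (i).

For (ii), choose $a\in K^*$ with $|a|=1$ which is not a root of unity. Then $\omega(a)^n=a^{-n(j+k)}\ne1$. The function
$$\phi'(\alpha)=\frac{\phi(\alpha)-\phi(a\alpha)}{1-\omega(a)^{-n}}$$
has the same $L$-function as $\phi$, and $\phi'(0)=\int\phi'=0$. Write $\phi'=\sum_r\phi'_r$ by lemma 2.1, with $Q=1$. Choose $V'\subset V$ of finite index such that lemma 2.2 holds for all the $\phi'_r$. By (iii) of that lemma, the functions $\phi_r=\phi'_r/[V:V']$ have the required properties. ∎

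## References

[BCG] N. Bergeron, P. Charollois, L. E. García, *Eisenstein cohomology classes for $\mathrm{GL}_N$ over imaginary quadratic fields*, arXiv:2107.01992.

[CN] P. Cassou-Noguès, *Valeurs aux entiers négatifs des fonctions zêta et fonctions zêta $p$-adiques*, Invent. Math. 51 (1979), 29–59.

[C1] P. Colmez, *Algébricité de valeurs spéciales de fonctions $L$*, Invent. Math. 95 (1989), 161–205.

[C2] P. Colmez, *La méthode de Shintani et ses variantes*, arXiv:2407.01269.

[CS] P. Colmez, L. Schneps, *$p$-adic interpolation of special values of Hecke $L$-functions*, Compositio Math. 82 (1992), 143–187.

[H] M. Hirose, *On the theory of normalized Shintani $L$-function and its application to Hecke $L$-function*, arXiv:1312.6218.

[KS] G. Kings, J. Sprang, *Eisenstein–Kronecker classes, integrality of critical values of Hecke $L$-functions and $p$-adic interpolation*, arXiv:1912.03657.

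[Sc] R. Sczech, *Eisenstein group cocycles for $\mathrm{GL}_n$ and values of $L$-functions*, Invent. Math. 113 (1993), 581–616.

[Sh] T. Shintani, *On evaluation of zeta functions of totally real algebraic number fields at non-positive integers*, J. Fac. Sci. Univ. Tokyo Sect. IA 23 (1976), 393–417.
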